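\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\HZ}{\mathbf{H}\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pur}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\chr}{char}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\title{Motivic absolute purity via constructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jin's theorem that the motivic sphere spectrum is absolutely pure once the residual characteristics are inverted. The obstruction to purity turns out to be a compact object, so its vanishing can be tested in Voevodsky motives over fields. No separate study of the $\eta$-periodic sphere is needed.
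\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The \'etale purity theorem}
Let $X$ be a regular noetherian scheme, $i:Z\to X$ a regular closed subscheme of codimension $c$, and $n$ an integer invertible on $X$. Grothendieck predicted an isomorphism $i^!(\mathbb{Z}/n)\simeq\mathbb{Z}/n(-c)[-2c]$ of \'etale complexes. Gabber proved this twice, first with algebraic K-theory (\cite{Fuj}), and then by descent from log smooth schemes along alterations (\cite[Exp. XVI]{ILO}).

\subsection{The motivic purity theorem}
To a smoothable lci morphism $f:Y\to X$ with cotangent complex $L_f$ and an object $E\in\SH(X)$, D\'eglise-Jin-Khan (\cite{DJK}) attach a \emph{purity transformation}
\begin{equation}
\label{eq:pur}
\pur_f(E):f^*E\otimes\Th(L_f)\to f^!E.
\end{equation}
When it is invertible, $E$ is called \textbf{$f$-pure}. D\'eglise conjectured that the sphere spectrum $\one$ is pure for all closed immersions between regular schemes (\cite[Conjecture B]{Deg}). This property, called \textbf{absolute purity}, was first obtained in the following situations:
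\begin{itemize}
\item for $\mathbf{KGL}$ and $\mathbf{H}\mathbb{Q}$ (\cite{CD}), for $\mathbf{MGL}_{\mathbb{Q}}$ (\cite{Deg}) and for $\mathbf{KQ}$ (\cite{CHN});
\item for $\one_{\mathbb{Q}}$, and for $\one$ in equal characteristic (\cite{DFJK});
\item in dimension one, for $\HZ$ (\cite{FS}), for $\one[\eta^{-1}]$ (\cite{Ron}), and for $\one$ with the residual characteristic inverted (\cite{RS}).
\end{itemize}
Write $\chr(X)$ for the set of primes that are not invertible on $X$. Our purpose is to give a simpler proof of the following recent result.

\begin{theorem}[Jin, {\cite[Thm. 1.4]{Jin}}]
\label{thm:main}
For every closed immersion $i:Z\to X$ of regular noetherian schemes, $\one_X[\chr(X)^{-1}]$ is $i$-pure.
\end{theorem}

Pure objects are stable under twists, shifts and colimits, whence:

\begin{corollary}
With $i$ as above, $E[\chr(X)^{-1}]$ is $i$-pure for every cellular $E\in\SH(X)$.
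\end{corollary}

\subsection{Proof strategy}
The proof in \cite{Jin} establishes purity for $\mathbf{MGL}[p^{-1}]$, and then rebuilds the sphere from three pieces. The piece $\one/\eta$ is handled by the $\mathbf{MGL}$-cobar resolution, and $\one[2^{-1},\eta^{-1}]$ by real \'etale homotopy theory. The piece $\one[\eta^{-1}]_{(2)}$ requires connective Witt theory over $\mathbb{Z}[1/2]$, purity for $\mathbf{KQ}$ and $\mathbf{H}\mathbb{F}_2$, and a vanishing theorem in cdh cohomology. We use none of these.

A limit argument (Proposition~\ref{prop:red}) reduces us to a regular scheme $X$, quasi-projective over the henselization of $\mathbb{Z}_{(p)}$, with structure map $q$. We must show that the cofiber $C_X$ of $\pur_q(\one[p^{-1}])$ is zero. This takes three steps.
\begin{enumerate}
\item $C_X=0$ if $X$ is log smooth (Proposition~\ref{prop:log}). For the local models $vx_1^{e_1}\cdots x_r^{e_r}=\pi$ we run Euclid's algorithm on the exponents, with one blow-up of the ambient space at each step. This replaces the contraction and base change computations of \cite[Lemmas 4.7 and 4.9]{Jin}.
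\item $C_X$ is always compact (Proposition~\ref{prop:compact}). This follows from (1) by alterations, using transfers for finite \'etale maps only.
\item At each point of characteristic $p$, the motive of $C_X$ is zero, by a trace argument (\ref{num:end}). By (2) and Bachmann's conservativity theorem over fields, $C_X=0$.
\end{enumerate}
The main point is the position of (2). Constructibility of $q^!\one[p^{-1}]$ is usually deduced from absolute purity. Proving it first is what lets an argument with oriented coefficients apply to the sphere itself.

Three inputs are shared with \cite{Jin}: Popescu's approximation theorem (\ref{num:pop}), the case of a discrete valuation ring (\ref{num:dvr}) and Temkin's alterations (\ref{num:tem}). Besides the six functors, we also quote Bachmann's theorem (\ref{num:bac}), which rests on the Milnor conjectures, together with invariance under perfection and basic properties of $\HZ$ (\ref{num:HZ}).

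\subsection{Attribution}
The plan of descending from log smooth schemes by a trace is Gabber's. From \cite{Jin} we take the limit argument, the choice of a base without real points, the translation argument for $r=1$ in Proposition~\ref{prop:model}, the map $\varphi$ in Proposition~\ref{prop:log}, and the shape of the inverse in~\ref{num:end}. All of these are proved below, and no statement proved in \cite{Jin} is assumed. As we recall it, blow-ups already serve to change exponents in the \'etale argument of \cite[Exp. XVI, \S3.5]{ILO}, and we claim no novelty for that idea. The d\'evissage in Proposition~\ref{prop:compact} is of a standard kind, see \cite[\S4.2]{CD} and \cite[\S2.4]{BD}; the use of trace forms in it is due to Riou (\cite[Appendix B]{LYZ}).

\section{Notations and preliminaries}

\subsection{}
Schemes are noetherian. We use the six functors on $\SH$ freely, including localization, base change, projection formulas and continuity (\cite{Ayo}, \cite{CD}, \cite[Appendix C]{Hoy}). Restriction along $Y\to X$ is written $E\mapsto E_{|Y}$. The categories $\SH(X)$ are compactly generated, and the functors $f^*$ and $f_!$ preserve compact objects, so $f_*$ and $f^!$ preserve colimits. The same holds for the full subcategories $\SH(X)[p^{-1}]$ of objects on which a prime $p$ is invertible.

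\subsection{}
\label{num:defect}
Let $f:Y\to X$ be smoothable lci, that is, a regular closed immersion followed by a smooth separated morphism. Its fundamental class is a map $t_f:f_!\Th(L_f)\to\one$, and~\eqref{eq:pur} is adjoint to
\begin{equation}
\label{eq:trace}
f_!(f^*E\otimes\Th(L_f))\simeq E\otimes f_!\Th(L_f)\xrightarrow{E\otimes t_f}E.
\end{equation}
As in \cite{Jin}, let $f^\triangle E$ be the cofiber of $\pur_f(E)$. The functor $f^\triangle$ commutes with colimits and with tensoring by invertible objects, and it is zero if $f$ is smooth. If $g$, $h$ and $gh$ are smoothable lci, then by \cite[Prop. 2.5.4(i), Thm. 3.3.2]{DJK}
\begin{equation}
\label{eq:comp}
\pur_{gh}(E)=h^!(\pur_g(E))\circ\pur_h(g^*E\otimes\Th(L_g)).
\end{equation}
Hence there is a cofiber sequence
\begin{equation}
\label{eq:tri}
h^\triangle(g^*E)\otimes h^*\Th(L_g)\to(gh)^\triangle E\to h^!g^\triangle E.
\end{equation}

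\begin{lemma}
\label{lm:bc}
Consider a Tor-independent Cartesian square in which $i$ is a regular closed immersion:
\[
\xymatrix@=16pt{
Z' \ar[r]^-{i'} \ar[d]_-{c} & X' \ar[d]^-{b}\\
Z \ar[r]^-{i} & X.
}
\]
\begin{enumerate}
\item If $b$ is a cofiltered limit of \'etale morphisms with affine transition maps, then $c^*i^\triangle E\simeq i'^\triangle b^*E$ for $E\in\SH(X)$.
\item If $b$ is proper, then $i^\triangle b_*E\simeq c_*i'^\triangle E$ for $E\in\SH(X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Prop. 2.5.4(ii)]{DJK}, $\pur_i$ and $\pur_{i'}$ are compatible with the exchange map $c^*i^!\to i'^!b^*$. In case (1) this map is invertible, by smooth base change and continuity. By adjunction, $\pur_i(b_*E)$ and $c_*\pur_{i'}(E)$ are compatible with the exchange maps $i^*b_*\to c_*i'^*$ and $i^!b_*\to c_*i'^!$. The second of these is always invertible, and the first is invertible for proper $b$. This gives (2).
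\end{proof}

\begin{lemma}
\label{lm:points}
If $E\in\SH(X)$ satisfies $E_{|x}=0$ for all points $x\in X$, then $E=0$.
\end{lemma}
\begin{proof}
In finite dimension this is \cite[Cor. 14]{Bac2}, so $E$ vanishes on all local rings of $X$. Suppose $E\neq0$. Choose a minimal reduced closed subscheme $\iota:T\to X$ with $F=\iota^!E\ne0$, and a generic point $\xi$ of $T$. By minimality and localization, $F\simeq j_*j^*F$ for every open neighborhood $j:U\to T$ of $\xi$. Continuity then gives $[K,F]=[K_{|\xi},F_{|\xi}]$ for all compact $K$. But $F_{|\xi}=0$, because $\iota^!$ commutes with restriction to $\Spec\mathcal{O}_{X,\xi}$. So $F=0$, a contradiction.
\end{proof}

\subsection{}
For a finite \'etale morphism $g$, let $\tau_g$ be the composite $\one\to g_*\one\xrightarrow{t_g}\one$. If $\tau_g$ becomes invertible after inverting $p$, then the unit $E\to g_*g^*E\simeq E\otimes g_*\one$ is a split monomorphism for every $E$ on which $p$ is invertible.

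\begin{lemma}
\label{lm:transfer}
Let $F$ be a field that is not formally real, and let $g:\Spec F'\to\Spec F$ be a separable extension of degree a power of $p$. Then $\tau_g$ is invertible in $\SH(F)[p^{-1}]$.
\end{lemma}
\begin{proof}
Under Morel's isomorphism $\operatorname{End}(\one_F)\simeq GW(F)$, the map $\tau_g$ is the trace form of $F'/F$ (\cite[Thm. 1.9 and \S5]{Hoy}), which has rank $[F':F]$. As $F$ is not formally real, the elements of rank zero in $GW(F)$ are nilpotent.
\end{proof}

\section{Reduction to a henselian base}

\subsection{}
\label{num:setup}
Fix a prime $p$. Put $S=\Spec\mathbb{Z}_{(p)}^h$ and $\Lambda=\one[p^{-1}]$. From now on, an \emph{$S$-scheme} means a quasi-projective one, so all morphisms between regular $S$-schemes are smoothable lci. By Hensel's lemma $u^2+u+p$ has a root on $S$, so $1-4p$ is a square. Thus no residue field of an $S$-scheme is formally real.

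For a regular $S$-scheme $q:X\to S$ we put $C_X=q^\triangle\Lambda$, and we call $X$ \textbf{pure} if $C_X=0$. For a morphism $h:Y\to X$ of regular $S$-schemes, \eqref{eq:tri} gives the following isomorphisms up to tensoring with an invertible object:
\begin{equation}
\label{eq:rules}
C_Y\simeq h^*C_X\quad\text{if $h$ is smooth},\qquad\qquad C_Y\simeq h^\triangle\Lambda\quad\text{if $X$ is pure}.
\end{equation}
Sections~\ref{sec:log} and~\ref{sec:reg} prove:

\begin{theorem}
\label{thm:S}
Every regular $S$-scheme is pure.
\end{theorem}

\subsection{}
\label{num:pop}
We recall two facts about limits. By the main theorem of \cite{Pop}, every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\mathbb{Z}$. By \cite[Lemma C.4]{DFJK}, purity of $\one$ or $\one[p^{-1}]$ passes to the limit of a cofiltered system of regular closed immersions whose transition squares are affine, Cartesian and Tor-independent.

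\begin{proposition}
\label{prop:red}
Theorem~\ref{thm:S}, for all $p$, implies Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Let $i:Z\to X$ be a closed immersion of regular schemes. If they are affine of finite type over $\mathbb{Q}$, they are smooth, and $i^\triangle\one=0$ by~\eqref{eq:tri}.

Suppose next that they are affine of finite type over $\mathbb{Z}_{(p)}$. Their base changes $Z_S$ and $X_S$ are regular, hence pure. So $i^\triangle\Lambda$ vanishes on $Z_S$, by~\eqref{eq:rules} and Lemma~\ref{lm:bc}(1), and therefore on the special fiber of $Z$. It vanishes on the generic fiber by the first case, so it is zero.

In general, Lemmas~\ref{lm:bc}(1) and~\ref{lm:points} allow us to assume that $X=\Spec A$ is local. Let $p$ now denote the exponential characteristic of the residue field. Since $i^\triangle$ commutes with colimits, it is enough to treat $\one[p^{-1}]$. Write $A=\operatorname{colim}A_\alpha$ as in~\ref{num:pop}; after localizing $A_\alpha$, the maps $A_\alpha\to A$ are local. The ideal of $Z$ is generated by elements $t_1,\dots,t_c$ that are linearly independent in $\mathfrak{m}/\mathfrak{m}^2$, and we may assume that they lift compatibly to all $A_\alpha$. A linear relation in $\mathfrak{m}_\alpha/\mathfrak{m}_\alpha^2$ would give one in $\mathfrak{m}/\mathfrak{m}^2$, so the lifts are part of a regular system of parameters. They therefore define closed immersions $i_\alpha$ of regular schemes, with Tor-independent transition squares and with limit $i$. By openness of the regular locus, each $i_\alpha$ is a localization of an immersion treated above. So $\one[p^{-1}]$ is $i_\alpha$-pure, and we conclude by~\ref{num:pop}.
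\end{proof}

\section{Purity for log smooth schemes}
\label{sec:log}

\subsection{}
\label{num:dvr}
The starting point, here as in \cite{Jin}, is the theorem of R\"ondigs-Spitzweck (\cite[Thm. 7.8]{RS}): $i^\triangle\Lambda=0$ when $i$ is the closed point of a discrete valuation ring of mixed characteristic $(0,p)$.

\begin{lemma}
\label{lm:codim1}
Let $X$ be a regular $S$-scheme.
\begin{enumerate}
\item If $X$ lies over a single point of $S$, then $X$ is pure.
\item If $X$ is flat over $S$, then $C_X$ vanishes on the generic fiber and at every generic point $\xi$ of the special fiber.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The generic point of $S$ is pure because it is open, and the closed point is pure by~\ref{num:dvr}. Both residue fields are perfect, so $X$ is smooth over one of them.

(2) After shrinking $X$ around $\xi$, the reduced special fiber $i:D\to X$ is regular. By (1), $C_D=0$ and $C_X$ is supported on $D$. So $i^*C_X\simeq i^!C_X$, which by~\eqref{eq:tri} is an invertible twist of $i^\triangle\Lambda[1]$. This vanishes at $\xi$, by Lemma~\ref{lm:bc}(1) and~\ref{num:dvr} applied to $\mathcal{O}_{X,\xi}$.
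\end{proof}

\subsection{}
\label{num:V}
Let $V$ be a discrete valuation ring that is finite and flat over $\mathbb{Z}_{(p)}^h$, with uniformizer $\pi$ and residue field $k$. By Lemma~\ref{lm:codim1}(2), $\Spec V$ is pure, and so is every $S$-scheme smooth over $V$. For a nonzero $e=(e_1,\dots,e_r)\in\mathbb{N}^r$, consider the divisor
\[
W_e=\{vx_1^{e_1}\cdots x_r^{e_r}=\pi\}\ \subset\ T=\Spec V[v^{\pm1},x_1,\dots,x_r].
\]
It is flat over $V$, and its generic fiber is a torus. Its special fiber is covered by the Cartier divisors $\{x_j=0\}\simeq(\Gm\times\mathbb{A}^{r-1})_k$ with $e_j>0$, which are regular. Hence $W_e$ is regular.

\begin{proposition}
\label{prop:model}
The schemes $W_e$ are pure.
\end{proposition}
\begin{proof}
We use induction on $e_1+\dots+e_r$. A zero exponent only contributes a factor $\mathbb{A}^1$, so we may assume that all $e_j$ are positive.

\emph{The case $r=1$.} The reduced special fiber is $\mathbb{G}_{m,k}$, with coordinate $v$ and generic point $\xi$. By Lemmas~\ref{lm:points} and~\ref{lm:codim1}, it suffices to show that $C=C_{W_e}$ vanishes at each closed point $w=\Spec\kappa$ of this fiber. Let $\Gm$ act by $\lambda\cdot(v,x_1)=(\lambda^{-e_1}v,\lambda x_1)$. The action and the projection $\Gm\times W_e\to W_e$ are smooth, so by~\eqref{eq:rules} the two pullbacks of $C$ agree up to an invertible twist. The action sends the generic point of $\Gm\times w$ to $\xi$. Hence $C_{|w}$ becomes zero over $\kappa(\lambda)$.

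By continuity, any map from a compact object to $C_{|w}$ becomes zero on a dense open subset of $\mathbb{G}_{m,\kappa}$. As $\kappa$ is finite, this subset has a closed point of degree a power of $p$. So the map is zero by Lemma~\ref{lm:transfer}, and $C_{|w}=0$.

\emph{The case $r\geqslant2$.} We may assume $e_1\geqslant e_2$. Put $e'=(e_1-e_2,e_2,\dots,e_r)$. Let $b$ be the blow-up of $T$ along $z:Z=\{x_1=x_2=0\}\to T$, and form the Cartesian square
\[
\xymatrix@=16pt{
W' \ar[r]^-{i'} \ar[d]_-{c} & T' \ar[d]^-{b}\\
W_{e'} \ar[r]^-{i} & T.
}
\]
The schemes $T$, $T'$ and $Z$ are smooth over $V$, hence pure. In the chart $x_2=x_1y$ of $T'$, the scheme $W'$ is $W_e$. In the chart $x_1=y'x_2$, it is $W_{(e_1-e_2,e_1,e_3,\dots,e_r)}$. So $W'$ is a regular divisor and the square is Tor-independent. By~\eqref{eq:rules}, it is enough to show that $N=i'^\triangle\Lambda$ is zero.

The substitution $v\mapsto vy^{e_2}$ identifies the overlap of the two charts of $W'$ with $\Gm\times W_{(e_1,e_3,\dots,e_r)}$, which is pure by induction. So $N$ is supported on the disjoint union of $\{y=0\}$ and $\{y'=0\}$. On each of these, $c$ is a closed immersion. It therefore suffices to show that $c_*N=0$.

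By Lemma~\ref{lm:bc}(2), $c_*N\simeq i^\triangle b_*\Lambda$. Since $b^{-1}(Z)=\mathbb{P}^1_Z$, localization and proper base change give a cofiber sequence
\[
\Lambda\to b_*\Lambda\to z_*\Lambda(-1)[-2].
\]
We have $i^\triangle\Lambda=0$, because $W_{e'}$ is pure by induction. The intersection $Z\cap W_{e'}$ is the divisor $\{\pi=0\}$ of $Z$, which is pure by Lemma~\ref{lm:codim1}(1). So Lemma~\ref{lm:bc}(2), applied to $z$, gives $i^\triangle z_*\Lambda=0$. Hence $i^\triangle b_*\Lambda=0$.
\end{proof}

\begin{proposition}
\label{prop:log}
Let $Y$ be a regular quasi-projective $V$-scheme whose reduced special fiber is a simple normal crossing divisor. Assume that $Y\to\Spec V$ is log smooth for the log structures defined by the special fibers. Then $Y$ is pure.
\end{proposition}
\begin{proof}
We may work near a point of the special fiber. There $\pi=ut_1^{e_1}\cdots t_r^{e_r}$, where $u$ is a unit and the $t_j$ are equations of the branches. Define
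\[
\varphi:Y'=Y\times\Gm^r\to W_e,\qquad x_j=\lambda_jt_j,\quad v=u\lambda_1^{-e_1}\cdots\lambda_r^{-e_r}.
\]
Give $Y'$ the log structure pulled back from $Y$, and $W_e$ the one with chart $x_1,\dots,x_r$. Then $\varphi$ is a strict morphism of log schemes over $V$. The forms $d\log x_j$ generate $\Omega^{1,\log}_{W_e/V}$, and their pullbacks project to the basis $d\log\lambda_j$ of $\Omega^1_{Y'/Y}$. So $\varphi^*\Omega^{1,\log}_{W_e/V}\to\Omega^{1,\log}_{Y'/V}$ is split injective. As $Y'$ is log smooth over $V$, it follows that $\varphi$ is log smooth (\cite[Prop. 3.12]{Kat}). Being strict, it is smooth (\cite[Prop. 3.8]{Kat}).

By Proposition~\ref{prop:model} and~\eqref{eq:rules}, $Y'$ is pure. Since $Y'\to Y$ is smooth and has a section, \eqref{eq:rules} shows that $Y$ is pure.
\end{proof}

\subsection{}
\label{num:tem}
Let $X$ be an integral $S$-scheme. Temkin's theorem (\cite[Thm. 4.3.1]{Tem}), applied over $\mathbb{F}_p$ or over $S$, provides a projective, surjective, generically \'etale morphism $h:Y\to X$ of degree a power of $p$, with $Y$ integral and regular. If $X$ is flat over $S$, one can moreover take $Y$ as in Proposition~\ref{prop:log} for some $V$. (The regular alteration of $S$ in that theorem is local, because $S$ is henselian.) With Lemma~\ref{lm:codim1}(1), we obtain:

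\begin{corollary}
\label{cor:alt}
Every integral $S$-scheme $X$ has a projective, generically \'etale alteration $h:Y\to X$ of degree a power of $p$, with $Y$ integral, regular and pure.
\end{corollary}

\section{Purity for regular schemes}
\label{sec:reg}

\subsection{}
In this section all objects, including Thom objects, are taken in $\SH(-)[p^{-1}]$, and compactness refers to these categories. For any $S$-scheme $q:X\to S$, possibly singular, put $\omega_X=q^!\Lambda$.

\begin{proposition}
\label{prop:compact}
For every $S$-scheme $X$, the object $\omega_X$ is compact. In particular, $C_X$ is compact if $X$ is regular.
\end{proposition}
\begin{proof}
We use induction on $d=\dim X$, and we may assume that $X$ is reduced. A dense open $j:U\to X$ with complement $i:Z\to X$ gives a cofiber sequence
\[
i_*\omega_Z\to\omega_X\to j_*\omega_U,
\]
whose first term is compact by induction. So $\omega_X$ is compact if and only if $j_*\omega_U$ is. This criterion applies to every $S$-scheme of dimension at most $d$.

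Let $h:Y\to X$ be the disjoint union of alterations of the irreducible components of $X$, chosen as in Corollary~\ref{cor:alt}. Then $\dim Y\leqslant d$, and $\omega_Y$ is a Thom object, hence compact. By Lemma~\ref{lm:transfer} and continuity, we can choose $U$ so that $g:U'=h^{-1}(U)\to U$ is finite \'etale and $\tau_g$ is invertible. Then $\omega_U$ is a retract of $g_*g^*\omega_U=g_*\omega_{U'}$. Hence $j_*\omega_U$ is a retract of $h_*j'_*\omega_{U'}$, where $j':U'\to Y$ is the inclusion. Now $j'_*\omega_{U'}$ is compact by the criterion for $Y$, and $h_*=h_!$ preserves compact objects. So $j_*\omega_U$ is compact.
\end{proof}

\subsection{}
\label{num:HZ}
Let $\HZ$ be Spitzweck's motivic cohomology spectrum (\cite{Spi}). It is an oriented $E_\infty$-ring spectrum, defined over all schemes and stable under pullback. Over a field it is Voevodsky's spectrum, and over a Dedekind ring of mixed characteristic it represents Bloch-Levine motivic cohomology. Put $H=\HZ[p^{-1}]$. The only value we need is
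\begin{equation}
\label{eq:H00}
H^{0,0}(R)=\mathbb{Z}[p^{-1}]
\end{equation}
for $R$ a field or a discrete valuation ring of mixed characteristic.

\subsection{}
\label{num:bac}
Bachmann's conservativity theorem (\cite[Thm. 16]{Bac1}) reads as follows in characteristic $p$. Let $k$ be a perfect field of finite $2$-cohomological dimension, and let $E\in\SH(k)[p^{-1}]$ be connective and slice-connective. If the motive of $E$ in $\mathbf{DM}(k)$ is zero, then $E=0$.

Compact objects satisfy both connectivity conditions, and the motive functor factors through $\HZ$-modules. Moreover, $\SH(k)[p^{-1}]$ does not change when a field $k$ of characteristic $p$ is replaced by its perfect closure (\cite[Thm. 2.1.1]{EK}). Finitely generated fields $k$ over $\mathbb{F}_p$ have finite cohomological dimension, so for such fields we get
\begin{equation}
\label{eq:cons}
E\in\SH(k)[p^{-1}]\text{ compact and }H\otimes E=0\quad\Longrightarrow\quad E=0.
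\end{equation}

\begin{lemma}
\label{lm:split}
Let $X$ be a regular integral flat $S$-scheme, let $h:Y\to X$ be as in Corollary~\ref{cor:alt}, and put $P=h_*\Th(L_h)$. At every point $x$ of the special fiber, the map of $H$-modules $(H\otimes t_h)_{|x}:(H\otimes P)_{|x}\to H_{|x}$ has a section.
\end{lemma}
\begin{proof}
As $L_h$ has rank zero, the orientation gives an isomorphism of $H$-modules $H_Y\simeq H_Y\otimes\Th(L_h)$. Let $a\in H^{0,0}(X)$ be the composite
\[
H_X\to h_*H_Y\simeq H_X\otimes P\xrightarrow{H\otimes t_h}H_X.
\]
It suffices to show that $a_{|x}$ is a unit. Over the function field $F$ of $X$, the map $h$ is a separable field extension $g$, and the Thom isomorphism is multiplication by a unit of $\mathbb{Z}[p^{-1}]$ by~\eqref{eq:H00}. So $a_{|F}$ is a unit times $H\otimes\tau_g$, and is invertible by Lemma~\ref{lm:transfer}.

Choose a discrete valuation ring $R$ with fraction field $F$ that dominates $\mathcal{O}_{X,x}$ (\cite[Tag 00PH]{Stacks}), and let $\kappa$ be its residue field. By~\eqref{eq:H00}, all the restriction maps
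\[
H^{0,0}(F)\leftarrow H^{0,0}(R)\to H^{0,0}(\kappa)\leftarrow H^{0,0}(\kappa(x))
\]
are isomorphisms. They match the restrictions of $a$, so $a_{|x}$ is a unit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:S}}
\label{num:end}
Let $q:X\to S$ be a regular $S$-scheme. By Lemmas~\ref{lm:points} and~\ref{lm:codim1}, we may assume that $X$ is integral and flat, and it suffices to show that $C_X$ vanishes at each point $x$ of the special fiber. Let $h$ and $P$ be as in Lemma~\ref{lm:split}. Put $A=\Th(L_q)$ and $\theta=\pur_q(\Lambda):A\to\omega_X$, so that $C_X$ is the cofiber of $\theta$.

Naturality of $\pur_h$ and of the counit gives a commutative diagram
\[
\xymatrix@C=40pt@R=20pt{
A\otimes P \ar[r] \ar[d]_-{\theta\otimes P} \ar[dr]^-{\delta} & h_*h^!A \ar[r] \ar[d] & A \ar[d]^-{\theta}\\
\omega_X\otimes P \ar[r]_-{\beta} & h_*h^!\omega_X \ar[r] & \omega_X.
}
\]
By~\eqref{eq:trace}, the rows compose to $A\otimes t_h$ and $\omega_X\otimes t_h$. By~\eqref{eq:comp}, $\delta=h_*\pur_{qh}(\Lambda)$, which is invertible because $Y$ is pure. So the map $\sigma=(A\otimes t_h)\circ\delta^{-1}\circ\beta:\omega_X\otimes P\to A$ satisfies
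\[
\sigma\circ(\theta\otimes P)=A\otimes t_h,\qquad\theta\circ\sigma=\omega_X\otimes t_h.
\]

Let $M$ be the exact symmetric monoidal functor $E\mapsto H\otimes E_{|x}$, with values in $H$-modules over $\kappa(x)$. By Lemma~\ref{lm:split}, $M(t_h)$ has a section $s$. Put $\rho=M(\sigma)\circ(M(\omega_X)\otimes s)$. The two identities above give
\[
\rho\circ M(\theta)=M(A)\otimes(M(t_h)\circ s)=\mathrm{id},\qquad
M(\theta)\circ\rho=M(\omega_X)\otimes(M(t_h)\circ s)=\mathrm{id}.
\]
Thus $M(\theta)$ is invertible, that is, $H\otimes(C_X)_{|x}=0$. By Proposition~\ref{prop:compact}, $(C_X)_{|x}$ is compact, so it is zero by~\eqref{eq:cons}. This proves Theorem~\ref{thm:S}, and Theorem~\ref{thm:main} follows by Proposition~\ref{prop:red}. \qed

\end{document}
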